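\documentclass[10pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Oo}{\mathfrak{O}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
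\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hecke Ext-algebras of $\SL_2$ in characteristic $p$ via the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\SL_2(\Qp)$ with $p\geq5$, and let $E_J^*$ and $E_K^*$ be its Iwahori and spherical Hecke $\Ext$-algebras over a field of characteristic $p$. Kozio{\l}, Ollivier and Stockton determined $E_J^*$ and its center, and showed that the center maps onto $E_K^*$, which is commutative but not graded-commutative. We give a short proof of these results which makes no use of the pro-$p$ Iwahori--Hecke $\Ext$-algebra. A symmetric trace reduces the multiplication in $E_J^*$ to the nonvanishing of one square, and this square is evaluated by one sum over the edges at a vertex of the tree. The same sum gives a nonzero square of degree one classes in $E_K^*$ over every unramified extension of $\Qp$ with $p$ odd.
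\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\FF$ be a finite extension of $\Qp$ with residue field $\Fq$, let $G$ be the group of $\FF$-points of a connected reductive group, and let $k$ be a commutative ring. An open compact subgroup $U\subseteq G$ gives a smooth representation $\X_U:=k[G/U]$ and a graded algebra
\[ E_U^*:=\Ext^*_G(\X_U,\X_U)^{\mathrm{op}}, \]
where extensions are taken among smooth representations. Its degree zero part is the Hecke algebra $H_U$. Two lines of work form the background to this article.

\begin{enumerate}
\item Venkatesh \cite{Ven} considers a maximal compact subgroup $K$ of a split group and $k=\mathbb Z/\ell^r\mathbb Z$, with $q\equiv1\bmod\ell^r$ and $\ell$ prime to the order of the Weyl group. A derived Satake isomorphism shows that $E_K^*$ is then graded-commutative.
\item When $k$ is a field of characteristic $p$ and $I$ is a pro-$p$ Iwahori subgroup, $E_I^*$ is the cohomology of Schneider's differential graded Hecke algebra \cite{Sch}. Ollivier and Schneider described its product and its duality in \cite{OS19}, and made a detailed study of the case $G=\SL_2(\Qp)$, $p\geq5$, in the memoir \cite{OS22}.
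\end{enumerate}

Take now $G=\SL_2(\FF)$ and $k$ a field of characteristic $p$. Let $K$ be the group of integral matrices and $J\subseteq K$ the upper Iwahori subgroup. Write $H:=H_J$, and let $F\subseteq H$ be the kernel of the trivial character. Our purpose is to give a simpler proof of the main results of Kozio{\l}, Ollivier and Stockton \cite{KOS}. For $\FF=\Qp$ and $p\geq5$ these are the following.
\begin{enumerate}[i.]
\item As $H$-bimodules, $E_J^0,E_J^1,E_J^2,E_J^3$ are $H$, $F$ and the finite duals $F^{\vee,f}$, $H^{\vee,f}$. The higher degrees vanish, and all products are given by explicit formulas (Theorem \ref{thm:EJ} and Corollary \ref{cor:bimod}).
\item The center $\mathcal Z(E_J^*)$, in the ungraded sense, has an explicit basis, and $E_J^*$ is a finitely generated module over it (Propositions \ref{prop:center} and \ref{prop:fg}).
\item The natural homomorphism $\mathcal Z(E_J^*)\to E_K^*$ is surjective, has a kernel of dimension $2$, and admits a multiplicative section. The algebra $E_K^*$ is commutative and not graded-commutative (Theorem \ref{thm:EK}).
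\end{enumerate}
The last result concerns larger fields.
\begin{enumerate}[i.]
\setcounter{enumi}{3}
\item If $\FF/\Qp$ is unramified and $p$ is odd, some element of $E_K^1$ has nonzero square (Theorem \ref{thm:square}).
\end{enumerate}
The case $q=3$ of iv is excluded in \cite{KOS}; it needs no separate treatment here.

In \cite{KOS}, the products in i are imported from the calculations for $E_I^*$ in \cite[\S8]{OS22}, by means of comparison maps between different levels. Point iv has an independent proof through double cosets and corestrictions. We work at level $J$ throughout, and view an element of $E_J^*$ as a matrix of cohomology classes whose rows and columns are the edges of the tree. Poincar\'e duality gives a symmetric nondegenerate trace on $E_J^*$, so the algebra is determined by the bimodule $E_J^1$ and the products of two elements of $E_J^1$. All of these follow formally once we know that a certain class $x_s$, attached to a simple reflection $s$, has $x_s^2\neq0$. On the first congruence subgroup of a vertex stabilizer, the Yoneda product becomes the ordinary product of matrices of size $q+1$, and an entry of $x_s^2$ is a sum over $\Fq^\times$ which can be read off (Proposition \ref{prop:key}). This one calculation serves for i--iv alike. Points ii and iii then come from a single commutator formula in $H$.

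Several ingredients are not new. The description of an $\Ext$-algebra by invariant functions with values in cohomology is Venkatesh's \cite[\S2]{Ven}. The product formula and the duality of Section \ref{sec:general} are reformulations of results in \cite{OS19} and \cite{KOS}; we prove them, since the proofs are short in this form. The isomorphism $F\cong E_J^1$ and the subalgebra which provides the section in iii are those of \cite{KOS}, the former going back to \cite{OS22}. Detecting a cup product on a uniform subgroup, and the use of $\Tr_{\Fq/\Fp}$, also come from their proof of iv. Apart from the standard formalism of profinite cohomology \cite{NSW} and of the tree \cite{Trees}, we rely only on the theorems of Lazard and Serre stated in Subsection \ref{subsec:duality}.

\section{Hecke $\Ext$-algebras}\label{sec:general}

\subsection{The Yoneda product}

In this subsection $G$ is a locally profinite group, $U$ is an open compact subgroup, and $k$ is a commutative ring. Put $S:=G/U$, so that $\X_U=k[S]$. We write $G_u$ for the stabilizer of $u\in S$, and $G_{uv}:=G_u\cap G_v$. For a profinite group $L$ we abbreviate $H^*(L):=H^*(L,k)=\Ext_L^*(k,k)$. Products in $H^*(L)$ are taken in the opposite Yoneda order, as in $E_U^*$. They agree with cup products up to a sign depending only on the degrees.

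Let $\mathrm i_u:k\to k[S]$ send $1$ to $u$, and let $\ev_v:k[S]\to k$ be the coefficient of $v$. The \emph{entries} of $a\in E_U^n$ are the classes
\[ a(u,v):=\ev_v\circ\, a\circ\mathrm i_u\in H^n(G_{uv}), \]
where $a$ has been restricted to $G_{uv}$. They satisfy $a(gu,gv)=g_*a(u,v)$ for $g\in G$.

\begin{proposition}\label{prop:matrix}\hfill
\begin{enumerate}
\item Taking entries identifies $E_U^n$ with the space of $G$-equivariant families $\big(a(u,v)\in H^n(G_{uv})\big)_{u,v}$ which vanish outside finitely many $G$-orbits of $S\times S$.
\item For $a,b\in E_U^*$, $u,z\in S$, and any open subgroup $L\subseteq G_{uz}$, we have
\begin{equation}\label{f:product}
(ab)(u,z)|_L=\sum_{v\in L\backslash S}\cores^{L_v}_L\big(a(u,v)|_{L_v}\; b(v,z)|_{L_v}\big),\qquad L_v:=L\cap G_v .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Frobenius reciprocity and Shapiro's lemma give
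\[ E_U^n=H^n(G_u,k[S])=\bigoplus_{v\in G_u\backslash S}H^n(G_u,k[G_uv])=\bigoplus_{v\in G_u\backslash S}H^n(G_{uv}), \]
and the $v$-component of $a$ is $a(u,v)$. This is (1).

For (2), let $\pr_O$ be the projector of $k[S]$ onto the span of an $L$-orbit $O=Lv$. Since $a\circ\mathrm i_u$ lies in $H^*(L,k[S])=\bigoplus_OH^*(L,k[O])$, it is the finite sum of the classes $\pr_O\circ\, a\circ\mathrm i_u$. Now
\[ \pr_O=\sum_{g\in L/L_v}\mathrm i_{gv}\circ\ev_{gv}=\cores^{L_v}_L(\mathrm i_v\circ\ev_v). \]
By the projection formula, $\ev_z\circ\, b\circ\pr_O\circ\, a\circ\mathrm i_u=\cores^{L_v}_L\big(b(v,z)\circ a(u,v)\big)$. Summing over $O$ gives \eqref{f:product}.
\end{proof}

\begin{remark}
By \eqref{f:product}, the transposition $a^t(u,v):=a(v,u)$ satisfies $(ab)^t=(-1)^{ij}b^ta^t$ in degrees $i$ and $j$. This is the anti-involution of \cite{OS19,KOS}. We will not need it.
\end{remark}

\subsection{Duality}\label{subsec:duality}

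From now on $k$ is a field of characteristic $p$. Let $G$ be a $p$-adic Lie group of dimension $d$, and let $P$ be a torsion-free open pro-$p$ subgroup. We use the following classical facts.
\begin{enumerate}[(A)]
\item The spaces $H^i(P)$ are finite-dimensional and vanish for $i>d$. The space $H^d(P)$ is a line, and the product $H^i(P)\times H^{d-i}(P)\to H^d(P)$ is a perfect pairing (\cite[V.2.5.8]{Laz}, \cite{Ser65}). Corestriction from an open subgroup of $P$ is surjective in degree $d$ \cite[\S I.3.3]{Ser97}, hence bijective.
\item If $p$ is odd and $P$ is uniform, that is, if $[P,P]$ lies in the closed subgroup generated by the $p$-th powers, then $H^*(P)$ is the exterior algebra on $H^1(P)$ (\cite{Laz}, \cite[Thm.~5.1.5]{SW}).
\end{enumerate}
By (A), corestriction identifies all the lines $H^d(P)$ with one line $\mathfrak o:=\varprojlim_PH^d(P)$, on which the continuous automorphisms of $G$ act. We call $G$ \emph{oriented} if the inner automorphisms act trivially on $\mathfrak o$. A perfect group is oriented, since the action is through a character. (So is every connected reductive group \cite[Lem.~2.10]{SS}, but we will not use this.) We assume that $G$ is oriented and choose an isomorphism $\mathfrak o\cong k$. It gives isomorphisms $\int_P:H^d(P)\to k$.

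\begin{lemma}\label{lem:PD}
The maps $\int_P$ extend to isomorphisms $\int_L:H^d(L)\to k$, for all open compact subgroups $L$ without $p$-torsion. They are compatible with corestriction and with every automorphism of $G$ acting trivially on $\mathfrak o$. The pairing $(\alpha,\beta)\mapsto\int_L\alpha\beta$ between $H^i(L)$ and $H^{d-i}(L)$ is perfect, and $H^i(L)=0$ for $i>d$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow pro-$p$ subgroup of $L$. Then $\res^L_P$ is injective and $\cores^P_L$ is surjective. Put $\int_L:=[L:P]^{-1}\int_P\circ\res^L_P$. As $G$ is oriented, this does not depend on $P$, and the double coset formula gives, for $\beta\in H^d(P)$,
\[ \int_P\res^L_P\cores^P_L\beta=\sum_{g\in P\backslash L/P}[gPg^{-1}:P\cap gPg^{-1}]\int_P\beta=[L:P]\int_P\beta . \]
Thus $\int_L\circ\cores^P_L=\int_P$. Since $\cores_L^P$ is onto, $\int_L$ is bijective and inherits the compatibilities of $\int_P$. If $0\neq\alpha\in H^i(L)$, then by (A) there is $\beta\in H^{d-i}(P)$ with $\int_L\alpha\cores(\beta)=\int_P\res(\alpha)\beta\neq0$. So the pairing is perfect.
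\end{proof}

\begin{proposition}\label{prop:trace}
Suppose that $U$ has no $p$-torsion. For $a\in E_U^d$ put $\tr(a):=\int_{G_u}a(u,u)$, which is independent of $u\in S$. Then for $a\in E_U^i$ and $b\in E_U^{d-i}$,
\begin{equation}\label{f:trace}
\tr(ab)=\sum_{(u,v)\in G\backslash(S\times S)}\int_{G_{uv}}a(u,v)\,b(v,u)=(-1)^{i(d-i)}\tr(ba).
\end{equation}
This pairing is perfect between the elements supported on the orbit of $(u,v)$ and those supported on the orbit of $(v,u)$.
\end{proposition}

\begin{proof}
Apply \eqref{f:product} with $z=u$ and $L=G_u$, and then Lemma \ref{lem:PD}. The second equality comes from exchanging $u$ and $v$.
\end{proof}

\section{Parahoric Hecke $\Ext$-algebras for $\SL_2$ in characteristic $p$}

Let $p$ be odd, let $\FF/\Qp$ be unramified with ring of integers $\Oo$, and let $G=\SL_2(\FF)$. The vertices of the tree are the homothety classes of lattices in $\FF^2$. Those in the $G$-orbit of $[\Oo^2]$ have type $0$, and the others have type $1$. We identify $G/K$ with the set of vertices of type $0$, and $S=G/J$ with the set of edges. The matrix $\varpi:=\sm01p0\in\GL_2(\FF)$ acts on the tree and exchanges the two types.

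Let $W=\langle s_0,s_1\rangle$ be the infinite dihedral group, with length function $\ell$. For edges $u,v$, consider the shortest path with first edge $u$ and last edge $v$. The types of its interior vertices spell a reduced word $w\in W$, the \emph{position} of $(u,v)$. By the Bruhat decomposition, the position classifies the $G$-orbits on $S\times S$. The group $G_{uv}$ fixes the path, and is $\GL_2(\FF)$-conjugate to
\[ \Gamma_0(p^n):=\left\{\sm abcd\in K: c\in p^n\Oo\right\},\qquad n=\ell(w)+1 . \]
We write $E^*:=E_J^*=\bigoplus_wE^*(w)$, where $E^*(w)$ consists of the elements supported on the pairs in position $w$.

Formula \eqref{f:product} will be used in two situations.

\smallskip
\emph{Along a path.} Suppose $\ell(ww')=\ell(w)+\ell(w')$, and let $a\in E^*(w)$, $b\in E^*(w')$. If $(u,v)$ and $(v,z)$ are in positions $w$ and $w'$, then $(u,z)$ is in position $ww'$. Moreover $v$ is determined by $(u,z)$, and so is fixed by $G_{uz}$. Therefore
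\begin{equation}\label{f:path}
ab\in E^*(ww'),\qquad (ab)(u,z)=a(u,v)|_{G_{uz}}\;b(v,z)|_{G_{uz}} .
\end{equation}

\emph{At a vertex.} For $s=s_i$, the subspace $E^*(1)\oplus E^*(s)$ is a subalgebra. Let $[\Lambda]$ be a vertex of type $i$. The edges at $[\Lambda]$ correspond to the lines in $\Lambda/p\Lambda$. They are all fixed by the group $N$ of elements of $G$ which preserve $\Lambda$ and act trivially on $\Lambda/p\Lambda$. So for $a,b\in E^*(1)\oplus E^*(s)$ and edges $u,z$ at $[\Lambda]$,
\begin{equation}\label{f:vertex}
(ab)(u,z)|_N=\sum_{v\text{ at }[\Lambda]}a(u,v)|_N\;b(v,z)|_N .
\end{equation}

\subsection{The Iwahori and spherical Hecke algebras}

Let $\tau_w\in E^0(w)$ have entry $1$ on the pairs in position $w$. These elements form a basis of $H=E^0$. By \eqref{f:path} we have $\tau_w\tau_{w'}=\tau_{ww'}$ when the lengths add, and by \eqref{f:vertex} we have $\tau_s^2=(q-1)\tau_s+q=-\tau_s$. Put $f_w:=(-1)^{\ell(w)}\tau_w$ and $f_i:=f_{s_i}$. Thus $f_0$ and $f_1$ are idempotents, and the $f_w$ are the alternating words in them. The ideal $F$ spanned by the $f_w$ with $w\neq1$ is the kernel of the trivial character $\chi_\triv$. We also have two characters $\chi_0,\chi_1$ of $H$, with $\chi_i(f_j)=\delta_{ij}$.

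Put
\[ \zeta:=1-f_0-f_1+f_0f_1+f_1f_0,\qquad R:=k[\zeta],\qquad e:=1-f_0=1+\tau_{s_0}. \]
For $\{i,j\}=\{0,1\}$ we have $\zeta f_i=f_i\zeta=f_if_jf_i$. So $\zeta$ is central, and multiplication by $\zeta$ lengthens a nonempty word by two letters without changing its first letter. Consequently $R$ is a polynomial ring, $F$ is free over $R$ with basis $f_0,f_1,f_0f_1,f_1f_0$, and $\zeta^nF$ is spanned by the $f_w$ with $\ell(w)>2n$. Note also that $1-\zeta\in F$ and $\chi_i(\zeta)=0$.

\begin{lemma}\label{lem:H}\hfill
\begin{enumerate}
\item The center of $H$ is $R$, and $R\cap F=(1-\zeta)R$.
\item The span $[H,F]$ of all $ha-ah$, with $h\in H$ and $a\in F$, is the $R$-module generated by the differences of the four elements $f_0f_1$, $f_1f_0$, $\zeta f_0$, $\zeta f_1$.
\item The $R$-modules $eHe$ and $eFe$ are free of rank one, with bases $e$ and $ef_1e=(1-\zeta)e$.
\end{enumerate}
\end{lemma}

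\begin{proof}
For $a=r_0f_0+r_1f_1+r_{01}f_0f_1+r_{10}f_1f_0$ with coefficients in $R$, we have
\[ [f_0,a]=(r_1+r_{01})(f_0f_1-\zeta f_0)-(r_1+r_{10})(f_1f_0-\zeta f_0), \]
and the same formula with $0$ and $1$ exchanged. Both commutators vanish exactly when $r_0=r_1=-r_{01}=-r_{10}$, that is, when $a\in(1-\zeta)R$. As $H=k\oplus F$, this gives (1). The formula also gives (2), because $[hh',a]=[h,h'a]+[h',ah]$ shows that $[H,F]=[f_0,F]+[f_1,F]$. For (3), the relations $ef_0=f_0e=0$ give $eFe=R\,ef_1e$ and $(1-\zeta)e=ef_1e$. This is a nonzero element of the free module $F$, and $eHe=ke+eFe=Re$.
\end{proof}

Let $\iota:\X_K\to\X_J$ send a vertex to the sum of the edges containing it, and let $\pi:\X_J\to\X_K$ send an edge to its vertex of type $0$. Then $\pi\circ\iota=q+1=1$ and $\iota\circ\pi=e$. Hence $C(a):=\pi\circ a\circ\iota$ defines an isomorphism of graded algebras
\begin{equation}\label{f:corner}
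C:eE^*e\stackrel\sim\longrightarrow E_K^* .
\end{equation}

\subsection{Some classes of degree one}

Write $\Tr:=\Tr_{\Fq/\Fp}$. Let $c:(\Oo/p^2\Oo)^\times\to k$ be the homomorphism with $c(1+pt)=\Tr(t\bmod p)$. Let $u\neq v$ be edges, and suppose the path from $u$ to $v$ has $n\geq2$ edges. Its first and last vertices are represented by lattices $\Lambda'\supseteq\Lambda''$ with $\Lambda'/\Lambda''\cong\Oo/p^n\Oo$. The group $G_{uv}$ acts on this quotient by scalars. Composing with $c$ gives a nonzero class
\[ c_{uv}\in H^1(G_{uv}). \]
The construction is $\GL_2(\FF)$-equivariant. The cyclic module attached to a subpath is a subquotient of $\Lambda'/\Lambda''$. So if $u'\neq v'$ lie on the path in this order, then $c_{u'v'}$ restricts to $c_{uv}$.

For $w\neq1$, let $x_w\in E^1(w)$ be the element with entries $c_{uv}$. Since a class of degree one in $H^*(G_{uv})$ has square zero, \eqref{f:path} gives
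\begin{equation}\label{f:x}
\tau_wx_{w'}=x_w\tau_{w'}=x_{ww'},\qquad x_wx_{w'}=0,\qquad\text{if $w,w'\neq1$ and $\ell(ww')=\ell(w)+\ell(w')$.}
\end{equation}

The next proposition is the central calculation of the article.

\begin{proposition}\label{prop:key}
For $s\in\{s_0,s_1\}$, the component of $x_s^2$ in $E^2(s)$ is nonzero.
\end{proposition}

\begin{proof}
We apply \eqref{f:vertex}. In a basis $\varepsilon_1,\varepsilon_2$ of $\Lambda$, the group $N$ is the first congruence subgroup of $\SL_2(\Oo)$. It is uniform, and $1+pY\mapsto Y\bmod p$ identifies its Frattini quotient with $\mathfrak{sl}_2(\Fq)$. By (B), $H^2(N)$ is the space of $k$-valued alternating $\Fp$-bilinear forms on $\mathfrak{sl}_2(\Fq)$.

Let $u\neq v$ be edges at $[\Lambda]$, and let $b_1,b_2$ be a basis of $\Lambda$ lifting the two corresponding lines. We may take $\Lambda'=p^{-1}\Oo b_1+\Oo b_2$ and $\Lambda''=p\Oo b_1+\Oo b_2$. So $c_{uv}|_N$ sends $Y$ to the trace of the coefficient of $b_1$ in $Yb_1$.

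Let $u$, $z$ and $v_t$, for $t\in\Fq^\times$, be the lines spanned by $\varepsilon_1$, $\varepsilon_2$ and $\varepsilon_1+t\varepsilon_2$. Then
\[ c_{uv_t}(Y)=\Tr(Y_{11}-t^{-1}Y_{21}),\qquad c_{v_tz}(Y)=\Tr(Y_{11}+tY_{12}), \]
and $x_s^2(u,z)|_N=\pm\sum_tc_{uv_t}\wedge c_{v_tz}$. On the pair of matrices $\sm00r0$, $\sm0100$, the last sum takes the value
\[ -\sum_{t\in\Fq^\times}\Tr(r/t)\Tr(t)=-\sum_{0\leq i,j<[\Fq:\Fp]}r^{p^i}\sum_{t\in\Fq^\times}t^{p^j-p^i}=\Tr(r). \]
Indeed, $|p^j-p^i|<q-1$, so the inner sum is $0$ for $i\neq j$ and $-1$ for $i=j$. The value is nonzero for suitable $r\in\Fq$.
\end{proof}

\subsection{The Iwahori--Hecke $\Ext$-algebra of $\SL_2(\Qp)$, $p\geq5$}

\textbf{Until the end of Subsection \ref{subsec:EK}, we assume $\FF=\Qp$ and $p\geq5$.}

\subsubsection{The first cohomology space}

\begin{lemma}\label{lem:H1}
We have $H^1(G_u)=0$, and $H^1(G_{uv})=kc_{uv}$ for $u\neq v$.
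\end{lemma}

\begin{proof}
Each element of $\Gamma_0(p^n)$ is a product of a lower unipotent, a diagonal and an upper unipotent element of this group. Conjugation by $\diag(2,2^{-1})$ raises these unipotent elements to the power $4^{\pm1}$, and $4\neq1$ in $k$. So a continuous homomorphism $\Gamma_0(p^n)\to k$ kills them, and is determined by its value on $\diag(1+p,(1+p)^{-1})$. This settles the case $n\geq2$. For $n=1$ that value is $0$, because this matrix is the diagonal factor of $\sm1101\sm10p1=\sm{1+p}1p1$.
\end{proof}

\begin{proposition}\label{prop:E1}
The linear map $\xi:F\to E^1$ with $\xi(\tau_w)=x_w$ is an isomorphism of $H$-bimodules.
\end{proposition}

\begin{proof}
It is bijective by Lemma \ref{lem:H1}. In view of \eqref{f:x}, it remains to show that $\tau_sx_s=x_s\tau_s=-x_s$. The diagonal entries of $\tau_sx_s$ vanish by Lemma \ref{lem:H1}. By \eqref{f:vertex}, this says that $\sum_{v\neq z}c_{vz}|_N=0$, where $v$ runs over the edges at $[\Lambda]$. For $u\neq z$ at $[\Lambda]$ it follows that
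\[ (\tau_sx_s)(u,z)|_N=\sum_{v\neq u,z}c_{vz}|_N=-c_{uz}|_N . \]
Restriction from $G_{uz}$ to $N$ is injective, since the index is $p-1$. Hence $\tau_sx_s=-x_s$. The argument for $x_s\tau_s$ is the same.
\end{proof}

\subsubsection{The product}

The group $G$ has no element of order $p$, since a primitive $p$-th root of unity has degree $p-1>2$ over $\Qp$. It is perfect, hence oriented. So Proposition \ref{prop:trace} applies with $d=3$. The sign in \eqref{f:trace} is always $+1$, and $\tr$ pairs $E^i(w)$ perfectly with $E^{3-i}(w^{-1})$. In particular $E^2(1)=0$.

\begin{lemma}\label{lem:cube}
We have $\tr(x_{s_0}^3)=\tr(x_{s_1}^3)\neq0$.
\end{lemma}

\begin{proof}
As $E^2(1)=0$, Proposition \ref{prop:key} says that $x_s^2$ is a nonzero element of $E^2(s)$. This space is dual to $E^1(s)=kx_s$, so $\tr(x_s^3)\neq0$. The rule $(\varpi a)(\varpi u,\varpi v)=\varpi_*a(u,v)$ defines an automorphism of the algebra $E^*$ exchanging $x_{s_0}$ and $x_{s_1}$. It is therefore enough to check that $\varpi$ acts trivially on $\mathfrak o$.

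Let $P\subseteq G$ be the group of matrices $\sm{1+pa}{pb}{p^2b'}{1+pa'}$ with $a,a',b,b'\in\Zp$. Reducing $(a,b,b')$ modulo $p$ gives a surjective homomorphism $P\to\Fp^3$. The lower, diagonal and upper factors of an element of its kernel are $p$-th powers in $P$. So $P$ is uniform with Frattini quotient $\Fp^3$. The element $\varpi$ normalizes $P$ and acts on $\Fp^3$ by $(a,b,b')\mapsto(-a,b',b)$, which has determinant $1$. By (B) it acts trivially on $H^3(P)$.
\end{proof}

We rescale the isomorphism $\mathfrak o\cong k$ so that $\tr(\xi(f_0)^3)=\tr(\xi(f_1)^3)=1$. For $M=H$ or $F$, let $M^{\vee,f}$ be the space of linear forms on $M$ which vanish on all but finitely many $f_w$. It is an $H$-bimodule via $(h\lambda h')(a)=\lambda(h'ah)$. The form $\alpha_i:=\chi_i|_F\in F^{\vee,f}$ is $1$ on $f_i$ and $0$ on the other words.

\begin{theorem}\label{thm:EJ}
We have $E^n=0$ for $n>3$, and isomorphisms of $H$-bimodules
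\[ E^0=H,\qquad E^1=\xi(F)\cong F,\qquad E^2\cong F^{\vee,f},\qquad E^3\cong H^{\vee,f}. \]
The remaining products are given, for $a,b\in F$, $\lambda\in F^{\vee,f}$ and $h\in H$, by
\begin{gather}
\xi(a)\xi(b)=\chi_0(ab)\,\alpha_0+\chi_1(ab)\,\alpha_1,\label{f:11}\\
(\xi(a)\lambda)(h)=\lambda(ha),\qquad(\lambda\xi(a))(h)=\lambda(ah).\label{f:12}
\end{gather}
\end{theorem}

\begin{proof}
The vanishing follows from Lemma \ref{lem:PD}. Identify $\lambda\in E^2$ with the form $a\mapsto\tr(\lambda\xi(a))$, and $\mu\in E^3$ with the form $h\mapsto\tr(\mu h)$. By Propositions \ref{prop:trace} and \ref{prop:E1}, these are bijections onto the finite duals. Their $H$-linearity and \eqref{f:12} follow from the symmetry of the trace. For instance, $\tr(\xi(a)\lambda h)=\tr(\lambda h\xi(a))=\lambda(ha)$.

By \eqref{f:x} and our normalization, $\xi(f_i)\xi(f_j)=\delta_{ij}\alpha_i$. Since $h\alpha_ih'=\chi_i(hh')\alpha_i$, we get
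\[ \xi(hf_i)\,\xi(f_jh')=\delta_{ij}\,\chi_i(hh')\,\alpha_i . \]
This is \eqref{f:11} for $a=hf_i$ and $b=f_jh'$, and such elements span $F$.
\end{proof}

We make these identifications from now on, and put
\[ y:=\xi(1-\zeta)\in E^1,\qquad\phi:=\chi_\triv\in E^3 . \]

\begin{corollary}\label{cor:bimod}
Multiplication by $y$ is an injective map of bimodules $E^2\to E^3$, and $E^3=k\phi\oplus yE^2$. As bimodules,
\[ E^2=\bigcup_{n\geq1}(F/\zeta^nF)^\vee,\qquad E^3\cong\chi_\triv\oplus\bigcup_{n\geq1}(H/\zeta^nH)^\vee . \]
\end{corollary}

\begin{proof}
The formula for $E^2$ follows from the description of $\zeta^nF$. It shows that $\zeta$ is locally nilpotent on $E^2$, so that $1-\zeta$ is bijective on $E^2$. The element $y$ commutes with $H$. By \eqref{f:12}, multiplication by $y$ followed by the restriction map $H^{\vee,f}\to F^{\vee,f}$ is multiplication by $1-\zeta$. The restriction map has kernel $k\phi$, which gives the first sentence. Finally, $F/\zeta^nF\cong H/\zeta^nH$ because $\zeta$ acts as $1$ on $H/F$.
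\end{proof}

\subsubsection{The center}

For $n\geq0$, define $\theta_n\in E^2=F^{\vee,f}$ by $\theta_n(f_w)=1$ if $\ell(w)\in\{2n,2n+1\}$, and $\theta_n(f_w)=0$ otherwise. Thus $\theta_0=\alpha_0+\alpha_1$. With $\theta_{-1}:=0$, the definitions and \eqref{f:11} give
\begin{equation}\label{f:rules}
\zeta\theta_n=\theta_{n-1},\qquad\zeta\phi=\phi,\qquad y^2=\theta_0 .
\end{equation}
Let $\ZZ^*\subseteq E^*$ be the graded subspace with
\[ \ZZ^0:=R,\qquad\ZZ^1:=Ry,\qquad\ZZ^2:=\bigoplus_{n\geq0}k\theta_n,\qquad\ZZ^3:=k\phi\oplus y\ZZ^2 . \]

\begin{proposition}\label{prop:center}
The space $\ZZ^*$ is a subalgebra of $\mathcal Z(E^*)$, and $\mathcal Z(E^*)=\ZZ^*\oplus k\alpha_0\oplus k\,y\alpha_0$.
\end{proposition}

\begin{proof}
The center is graded. We claim that a homogeneous element which commutes with $H$ is central. In degree $0$, such an element lies in $R$, and acts in the same way on both sides of $F$, $H$ and their duals. In degree $3$ there is nothing more to check. Any two elements of $E^1$ commute by \eqref{f:11}. By \eqref{f:12}, $\xi(a)$ and $\lambda$ commute as soon as $\lambda(ha)=\lambda(ah)$ for all $h$, and this holds if either of them commutes with $H$. The claim follows.

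By Lemma \ref{lem:H}(1), the center is therefore $R$ in degree $0$ and $Ry$ in degree $1$. In degree $2$ it consists of the forms vanishing on $[H,F]$. By Lemma \ref{lem:H}(2), these are the forms which, for each $n\geq1$, take a single value on the four words of lengths $2n$ and $2n+1$. They make up $\ZZ^2\oplus k\alpha_0$. Degree $3$ now follows from Corollary \ref{cor:bimod}. Finally, \eqref{f:rules} shows that $\ZZ^*$ is closed under multiplication.
\end{proof}

In the notation of \cite{KOS}, the subalgebra $\ZZ^*$ is $\ZZ_J^*$, and $\alpha_0$, $y\alpha_0$ are nonzero multiples of $\beta^J_{s_0}$, $\psi^J_{s_0}$.

\begin{proposition}\label{prop:fg}
As a module over $\ZZ^*$, and hence over its center, $E^*$ is generated by the eight elements
\[ 1,\ f_0,\ f_1,\ f_0f_1,\qquad\xi(f_0),\ \xi(f_1),\ \xi(f_0f_1),\ \xi(f_1f_0). \]
\end{proposition}

\begin{proof}
The first four generate $H$ over $R$, and the last four generate $E^1$ over $R$. Since $E^3=k\phi\oplus yE^2$, it suffices to show that $E^2=H\ZZ^2$. Let $w\neq1$ end in $s_i$, and let $j=1-i$. Put
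\[ \lambda_w:=f_i\theta_n\quad\text{if }\ell(w)=2n+1,\qquad\lambda_w:=f_if_j\theta_n\quad\text{if }\ell(w)=2n . \]
Recall that $(h\theta_n)(a)=\theta_n(ah)$. In both cases $\lambda_w(f_w)=1$, while $\lambda_w(f_{w'})=0$ for every $w'\neq w$ with $\ell(w')\geq\ell(w)$, since $\theta_n$ is then evaluated on a word of length at least $2n+2$. By triangularity, the $\lambda_w$ form a basis of $E^2$.
\end{proof}

\subsection{The spherical Hecke $\Ext$-algebra of $\SL_2(\Qp)$, $p\geq5$}\label{subsec:EK}

By \eqref{f:corner}, we have a homomorphism of graded algebras
\[ \Phi:\mathcal Z(E_J^*)\longrightarrow E_K^*,\qquad a\longmapsto C(eae). \]
Put $T:=\Phi(\zeta)$.

\begin{theorem}\label{thm:EK}
The map $\Phi$ restricts to an isomorphism $\ZZ^*\cong E_K^*$, and its kernel is $k\alpha_0\oplus k\,y\alpha_0$. The algebra $E_K^*$ is commutative but not graded-commutative. It vanishes above degree $3$, we have $H_K=k[T]$, and as $H_K$-bimodules
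\[ E_K^1\cong k[T],\qquad E_K^2\cong k[T^{\pm1}]/k[T],\qquad E_K^3\cong k[T]/(T-1)\oplus k[T^{\pm1}]/k[T]. \]
\end{theorem}

\begin{proof}
We have $e\alpha_0=\chi_0(e)\alpha_0=0$, so $\alpha_0$ and $y\alpha_0$ lie in the kernel. By Proposition \ref{prop:center}, the first sentence will follow if $a\mapsto ea$ is a bijection $\ZZ^n\to eE^ne$ for each $n$. For $n=0,1$ this is Lemma \ref{lem:H}(3).

A form $\lambda\in eE^2e$ satisfies $\lambda(a)=\lambda(eae)$. It is therefore determined by the finitely supported sequence $\big(\lambda(\zeta^mef_1e)\big)_{m\geq0}$. From $ef_1e=f_1-f_0f_1-f_1f_0+\zeta f_0$ we get
\[ (e\theta_n)(\zeta^mef_1e)=\theta_n(\zeta^mef_1e)=\delta_{m,n}-\delta_{m+1,n}. \]
For $n\geq0$, these sequences form a basis of the space of all finitely supported sequences. So the $e\theta_n$ form a basis of $eE^2e$. The case of degree $3$ follows from Corollary \ref{cor:bimod} and $e\phi=\phi$.

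Thus $E_K^*\cong\ZZ^*$ is commutative, and the bimodule structures are read off from \eqref{f:rules}, with $\theta_n$ corresponding to $T^{-n-1}$. It is not graded-commutative, because $p$ is odd and $y^2=\theta_0\neq0$.
\end{proof}

\subsection{A nonzero square over unramified fields}

We return to an arbitrary unramified extension $\FF/\Qp$ with $p$ odd.

\begin{theorem}\label{thm:square}
The element $C(ex_{s_1}e)\in E_K^1$ has nonzero square. In particular, $E_K^*$ is not graded-commutative.
\end{theorem}

\begin{proof}
By \eqref{f:x} we have $x_{s_1}\tau_{s_0}x_{s_1}=x_{s_1s_0}x_{s_1}=0$. Hence
\[ (ex_{s_1}e)^2=ex_{s_1}(1+\tau_{s_0})x_{s_1}e=ex_{s_1}^2e . \]
Write $x_{s_1}^2=a+b$ with $a\in E^2(1)$ and $b\in E^2(s_1)$. Then $eae\in E^2(1)\oplus E^2(s_0)$, and by \eqref{f:path}
\[ ebe-b\in E^2(s_0s_1)\oplus E^2(s_1s_0)\oplus E^2(s_0s_1s_0). \]
So the component of $ex_{s_1}^2e$ in $E^2(s_1)$ is $b$, which is nonzero by Proposition \ref{prop:key}. We conclude by \eqref{f:corner}.
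\end{proof}

\end{document}
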